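\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\EP}{\boldsymbol{\varnothing}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Col}{\mathsf{C}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sc}{\mathbf{Sc}}
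\newcommand{\AAbar}{\overline{\mathcal{A}}_e^{\ell}}

\title[Core blocks and the periodic abacus]{Core blocks of Ariki-Koike algebras and the periodic abacus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 05E10}
\keywords{Core blocks, moving vectors, Scopes equivalence, abacus}

\begin{document}

\begin{abstract}
Li, Qi and Tan showed that the core blocks of an Ariki-Koike algebra are those whose moving vector vanishes somewhere, and determined when two core blocks are Scopes equivalent. We give short elementary proofs of both theorems, starting from the description of the blocks by residues. Both come from a maximum principle on a periodic abacus. We then recover their results on the simple modules and graded decomposition numbers of core blocks.
\end{abstract}

\maketitle

\section{Introduction}

The Ariki-Koike algebras \cite{AK} deform the group algebras of the complex reflection groups $G(\ell,1,n)$. Their Specht modules are labelled by multipartitions, and two of these lie in the same block exactly when they have the same residues \cite{LM}.

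Fayers \cite{Fay} singled out the core blocks, in which every component of every multipartition is an $e$-core. This is a condition on all the multipartitions in a block at once. The same is true of the condition defining Scopes equivalence, a Morita equivalence that matches up Specht modules. In both cases, the difficulty in finding a numerical criterion is to produce a multipartition that violates the condition when the criterion fails.

The moving vector of Li and Qi \cite{LQ} refines the weight of a block to an $\ell$-tuple of nonnegative integers. The central theorem of Li, Qi and Tan \cite[Theorem 3.17]{LQT} says that the core blocks are those for which one of these integers is zero. From it they derive a classification of core blocks up to Scopes equivalence, a formula for the number of simple modules, and a comparison of $v$-decomposition numbers with those of level one \cite[Theorems 4.24, 5.8 and 5.12]{LQT}. Chuang and Tan \cite{CT} have since classified the Scopes classes of all blocks; they use the main construction of \cite{LQT} and quote its classification for the core blocks. Webster \cite{Web} describes Scopes classes by the chambers of a hyperplane arrangement, and Lin and Qin \cite{LinQin} count these classes for non-core blocks.

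In this paper, we give a simpler proof of the central theorem (Theorem \ref{T:core}), and carry the simplification through the other three (Theorems \ref{T:Scopes}, \ref{T:Kostka} and \ref{T:decomp}). The theorems, and their generality, are those of \cite{LQT}. We use no result of \cite{LQ}, \cite{LQT} or \cite{CT}. There are three main savings.

The first is in the construction of a multipartition with a prescribed moving vector. In \cite[Lemmas 3.6, 3.7 and Corollary 3.8]{LQT}, this is an induction that keeps all intermediate multicharges in order, followed by a rotation argument that rests on \cite{JL} and \cite{LT}. We put no condition on the intermediate multicharges. It is then enough to observe that a bead can be moved at a place where the moving vector falls furthest short of its target (Lemma \ref{L:exist}). Secondly, the three-case construction in \cite[Proposition 4.23]{LQT} is replaced by applying this lemma to a neighbouring block and moving one bead (Proposition \ref{P:addable}). Thirdly, the analysis of permutations and initial blocks in \cite[4.11--4.13 and 4.16--4.22]{LQT} is replaced by one sorting argument.

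The ingredients have precedents. The periodic abacus is a picture of Uglov's level-rank duality \cite{Ugl}; see \cite{FW,Ger} for similar pictures, and \cite{HHLQ} for the Lie-theoretic meaning of moving vectors. Lemma \ref{L:exist} is an abacus analogue of the fact that, in an integrable highest weight module, dominant weights below the highest weight occur \cite[Proposition 11.2]{Kac}, and our extremal argument is modelled on the usual proof of that fact. Testing for a Scopes equivalence by asking whether a neighbouring block exists is the viewpoint of \cite[Lemma 3.1]{Web}. The sorting argument is a periodic form of the projection lemma for partially commuting letters \cite{CP}, and is close to the argument with alcoves in \cite[Section 2.2]{Web}.

Section \ref{S:prelim} sets up the abacus. Core blocks are classified in Section \ref{S:mv}, and their Scopes classes in Section \ref{S:Scopes}. Section \ref{S:simple}, the only one that needs Lie theory, treats simple modules and decomposition numbers.

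\section{Preliminaries} \label{S:prelim}

\subsection{Notation}

Integers $e\ge2$ and $\ell\ge1$ are fixed. Intervals $[a,b]$ consist of integers, $\ZZ_{<p}$ is the set of integers less than $p$, and $a_+=\max(a,0)$. For $X\subseteq\ZZ$ we put $X+k=\{x+k\mid x\in X\}$. Permutations act on tuples by $(a_1,\dotsc,a_e)^\sigma=(a_{\sigma(1)},\dotsc,a_{\sigma(e)})$.

\subsection{$\beta$-sets}

The $\beta$-set of a partition $\lambda$ with charge $t\in\ZZ$ is
$$X=\beta_t(\lambda)=\{\lambda_a-a+t\mid a\ge1\}.$$
Each subset of $\ZZ$ that contains all sufficiently small integers and no sufficiently large ones arises from a unique pair $(\lambda,t)$, and we write $\ch(X)=t$. The node $(a,b)$ has \emph{content} $b-a+t$, and its \emph{residue} is its content modulo $e$. Adding a node of content $p$ replaces $p-1\in X$ by $p\notin X$. The partition $\lambda$ is an $e$-core if and only if $X-e\subseteq X$.

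\begin{lem} \label{L:beta}
Let $X$ and $X'$ be $\beta$-sets, and let $p\in\ZZ$.
\begin{enumerate}
\item $\ch(X)-\ch(X')=|X\setminus X'|-|X'\setminus X|$.
\item The number of nodes of content $p$ in the partition of $X$ is
$$|X\setminus\ZZ_{<p}|-(\ch(X)-p)_+=\min\bigl(|X\setminus\ZZ_{<p}|,\ |\ZZ_{<p}\setminus X|\bigr).$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) and the first expression in (2) are correct for empty partitions, and remain so when a node is added. The two expressions in (2) agree by (1) with $X'=\ZZ_{<p}$.
\end{proof}

\subsection{The periodic abacus and Uglov's map}

Let $\bl=(\lambda^{(1)},\dotsc,\lambda^{(\ell)})$ be an $\ell$-partition and let $\bt\in\ZZ^\ell$. Define $\beta$-sets $\R_p$ for $p\in\ZZ$ by
$$\R_{\ell-i}=\beta_{t_i}(\lambda^{(i)})\quad(i\in[1,\ell]),\qquad \R_{p+\ell}=\R_p-e.$$
The \emph{abacus} of $(\bl;\bt)$ has a bead at $(p,j)\in\ZZ^2$ when $j-1\in\R_p$. We call the $\R_p$ its \emph{rows}, numbered downwards, and the sets $\Col_j=\{p\mid j-1\in\R_p\}$ its \emph{columns}. The abacus is invariant under the translation $(p,j)\mapsto(p-\ell,j+e)$, so that
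\begin{equation} \label{E:period}
\Col_{j+e}=\Col_j-\ell .
\end{equation}
Whenever we move a bead, we move all its translates with it.

The \emph{height} $ep+\ell j$ of a position is unchanged by this translation. The rows of an invariant arrangement of beads are $\beta$-sets if and only if all positions of sufficiently small height are occupied and all those of sufficiently large height are vacant. The same holds for the columns. Thus an abacus may be specified by any $\ell$ $\beta$-sets taken as consecutive rows, or by any $e$ taken as consecutive columns.

We write $\rho_p=\ch(\R_p)$ for the \emph{row charges} and $x_j=\ch(\Col_j)$ for the \emph{column charges}, and put $\bx=(x_j)_{j\in\ZZ}$; thus $x_{j+e}=x_j-\ell$. Note that $(\rho_p)_{p\in\ZZ}$ is weakly decreasing if and only if $\bt$ lies in
$$\AAbar=\{\bt\in\ZZ^\ell\mid t_1\le\dotsb\le t_\ell\le t_1+e\}.$$

Let $\bl^*$ be the $e$-partition with $\beta$-sets $\Col_1,\dotsc,\Col_e$. We have $a\ell+\ell-i\in\Col_j$ if and only if $ae+j-1\in\beta_{t_i}(\lambda^{(i)})$. So $(\Col_1,\dotsc,\Col_e)$ is the $e$-quotient of Uglov's $\beta$-set
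$$\UU(\bl;\bt)=\{(a\ell+\ell-i)e+b\mid i\in[1,\ell],\ b\in[0,e-1],\ ae+b\in\beta_{t_i}(\lambda^{(i)})\},$$
and $(\bl^*;(x_1,\dotsc,x_e))$ is the pair called $\iota_{\ell,e}(\bl;\bt)$ in \cite{LQT}.

\subsection{Ariki-Koike algebras} \label{SS:AK}

Let $\br\in\ZZ^\ell$, and let $\HH_n$ be the Ariki-Koike algebra over a field $\FF$ with parameters $q$ and $q^{r_1},\dotsc,q^{r_\ell}$, where $q$ is a primitive $e$-th root of unity. If $e=\operatorname{char}\FF$, we take $q=1$ and, as usual, read $\HH_n$ as the degenerate algebra. An $\ell$-partition $\bl$ of $n$ \emph{lies in} a block if its Specht module $S^{\bl}$ does. A \emph{multicore} is an $\ell$-partition whose components are $e$-cores, and a \emph{core block} is a block in which only multicores lie.

\begin{thm}[{\cite[Theorem 2.11]{LM}; \cite{Bru} for $q=1$}] \label{T:LM}
Two $\ell$-partitions, taken with multicharge $\br$, lie in the same block if and only if they have the same number of nodes of each residue.
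\end{thm}

An element $w$ of the extended affine Weyl group $\mathfrak{S}_\ell\ltimes\ZZ^\ell$ acts on $(\bl;\br)$ by permuting the components together with their charges, and adding multiples of $e$ to the charges. This preserves residues, addable and removable nodes, and the property of being a multicore. The invariants of a block in \cite{LQT} are defined from $(\bl;\br)^w$, for any $w$ with $\br^w\in\AAbar$. We fix an arbitrary such $w$ and drop it from the notation. Thus, without loss of generality, $\br\in\AAbar$.

\section{Moving vectors} \label{S:mv}

\subsection{Definition and first properties}

\begin{Def}
Given an abacus and $p\in\ZZ$, let $m_p$ be the number of nodes of $\bl^*$ whose content is congruent to $p$ modulo $\ell$. The \emph{moving vector} is $(m_{\ell-1},\dotsc,m_1,m_0)$. We identify it with the $\ell$-periodic sequence $\mm=(m_p)_{p\in\ZZ}$, and compare such sequences termwise.
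\end{Def}

By \eqref{E:period}, any $e$ consecutive columns may be used to compute $\mm$.

The \emph{flush} abacus with column charges $\bx$ has $\Col_j=\ZZ_{<x_j}$ for all $j$. Denote its row charges by $\rho^0_p(\bx)$. Any abacus with column charges $\bx$ is obtained from it by adding the nodes of $\bl^*$ one at a time, and adding a node of content $p$ moves a bead from row $p-1$ down to row $p$. Hence
\begin{equation} \label{E:rows}
\rho_p=\rho^0_p(\bx)+m_p-m_{p+1}.
\end{equation}
Likewise, adding a node of residue $j$ to $\bl$ moves a bead from column $j$ to column $j+1$. So if $(\bl;\br)$ has $c_j$ nodes of residue $j$, and $x^0_j$ are the column charges of $(\EP;\br)$, then
\begin{equation} \label{E:cols}
x_j=x^0_j+c_{j-1}-c_j .
\end{equation}

The next lemma is a form of the known description of blocks by cores and weights \cite{JL,LT}. We include a direct proof.

\begin{lem} \label{L:block}
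Two $\ell$-partitions $\bl$ and $\bmu$ lie in the same block if and only if $(\bl;\br)$ and $(\bmu;\br)$ have the same column charges and the same moving vector.
\end{lem}

\begin{proof}
By \eqref{E:cols}, the column charges agree if and only if $c_j(\bl)-c_j(\bmu)$ is a constant $a$. In that case $m_p(\bl)-m_p(\bmu)$ is a constant $b$, by \eqref{E:rows}. By Theorem \ref{T:LM}, it suffices to show that $a=b$.

When the abacus of $\bmu$ is turned into that of $\bl$ by finitely many moves, the total gain in height (counting one bead from each set of translates) does not depend on the moves used. Using horizontal steps, by way of $\EP$, the gain is $\ell(|\bl|-|\bmu|)=\ell ea$. Using vertical steps, by way of the flush abacus, it is $e(|\bl^*|-|\bmu^*|)=e\ell b$.
\end{proof}

We may therefore speak of the column charges and the moving vector of a block.

\subsection{Core blocks}

\begin{lem} \label{L:exist}
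Let $\bx$ be a sequence of column charges, and let $\mm$ be an $\ell$-periodic sequence of nonnegative integers. Suppose that $\rho_p:=\rho^0_p(\bx)+m_p-m_{p+1}$ is weakly decreasing in $p$. Then there is an abacus with column charges $\bx$ and moving vector $\mm$, and hence with row charges $\rho_p$. If every $m_p$ is positive, it can be chosen so that its $\ell$-partition is not a multicore.
\end{lem}

\begin{proof}
Let $k=\min_p m_p$. Consider the abaci with column charges $\bx$ whose moving vector $\mm'$ satisfies $m'_p\le m_p-k$ for all $p$; the flush abacus is one. Choose one with $\mm'$ maximal, and put $d_p=m_p-k-m'_p$. The sequence $(d_p)$ is periodic and nonnegative, and has a zero term.

Suppose that it is not identically zero. Then we can choose $p$ with $d_p$ largest and $d_{p+1}<d_p$. By \eqref{E:rows}, the row charges $\rho'_p$ of our abacus satisfy
$$\rho'_{p-1}-\rho'_p=(\rho_{p-1}-\rho_p)+(d_p-d_{p-1})+(d_p-d_{p+1})>0 .$$
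By Lemma \ref{L:beta}(1), some bead in row $p-1$ has a vacancy directly below it. Moving it down increases $m'_p$ by one. Since $d_p>0$, this contradicts maximality.

Thus $m'_p=m_p-k$ for all $p$, and we are done if $k=0$. Otherwise, move the lowest bead of column $1$ down by $k\ell$ places, say to $(a,1)$. This adds $k\ell$ nodes with consecutive contents to $\bl^*$, so the moving vector becomes $\mm$. The position $(a-\ell,1)$ is now vacant, and so is its translate $(a,1-e)$. Hence the partition in row $a$ is not an $e$-core.
\end{proof}

\begin{thm} \label{T:core}
A block $B$ of $\HH_n$ is a core block if and only if some component of its moving vector is zero.
\end{thm}

\begin{proof}
Suppose that every $m_p$ is positive. By \eqref{E:rows} and since $\br\in\AAbar$, Lemma \ref{L:exist} applies to the column charges and moving vector of $B$. It gives an $\ell$-partition with multicharge $\br$ that is not a multicore, and this lies in $B$ by Lemma \ref{L:block}.

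Conversely, suppose that some $\bl$ in $B$ is not a multicore. Its abacus has a bead at some $(a,j)$ with $(a,j-e)$ vacant, so $a\in\Col_j$ and $a-\ell\notin\Col_j$. By Lemma \ref{L:beta}(2), column $j$ has a node of each content in $[a-\ell+1,a]$. Thus every $m_p$ is positive.
\end{proof}

\section{Scopes equivalence} \label{S:Scopes}

The addable nodes of $\bl$ of residue $j$ correspond to the elements of $\Col_j\setminus\Col_{j+1}$, and the removable ones to those of $\Col_{j+1}\setminus\Col_j$. Let $\cs_j\bl$ be obtained by adding all the former and removing all the latter. On the abacus, $\cs_j$ interchanges columns $j+ke$ and $j+1+ke$ for every $k$, and we also write $\cs_j$ for this permutation of $\ZZ$. It permutes the column charges and preserves the row charges and $\mm$. By Lemma \ref{L:block}, it maps the $\ell$-partitions in a block $B$ bijectively onto those in a block $\cs_jB$.

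We call $B\to\cs_jB$ a \emph{Scopes step} if addable nodes of residue $j$ occur nowhere in $B$, or if removable nodes of residue $j$ occur nowhere in $B$. Blocks joined by a chain of Scopes steps are \emph{Scopes equivalent}. Each step is realised by a Morita equivalence taking $S^{\bl}$ to $S^{\cs_j\bl}$ (see \cite[Theorem 6.4]{CR} and \cite[Lemma 3.1]{Web}), so the correspondence of Specht modules is that of their labels.

Our first result holds for all blocks. For an earlier criterion in this generality, see \cite{CT}.

\begin{prop} \label{P:addable}
Let $B$ be a block with column charges $\bx$ and moving vector $\mm$, and suppose that $x_j\le x_{j+1}$. Let $N_p$ be the number of elements of $[x_j,x_{j+1}]$ congruent to $p$ modulo $\ell$, and put $\NN=(N_p)$. Then some $\ell$-partition in $B$ has an addable node of residue $j$ if and only if $\NN\le\mm$.
\end{prop}

\begin{proof}
Take any abacus with column charges $\bx$, and move a bead one step from column $j$ to column $j+1$. The new column charges $\bx'$ have $x'_j=x_j-1$ and $x'_{j+1}=x_{j+1}+1$. The sum $|\Col_j\setminus\ZZ_{<p}|+|\Col_{j+1}\setminus\ZZ_{<p}|$ is unchanged. So by Lemma \ref{L:beta}(2), the number of nodes of content $p$ in these two columns drops by
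$$(x_j-1-p)_++(x_{j+1}+1-p)_+-(x_j-p)_+-(x_{j+1}-p)_+ ,$$
which is $1$ for $p\in[x_j,x_{j+1}]$ and $0$ otherwise. Thus the move subtracts $\NN$ from the moving vector. As moving vectors are nonnegative, the condition is necessary.

Now suppose that $\NN\le\mm$. The flush abacus for $\bx'$ comes from that for $\bx$ by moving a bead from row $x_j-1$ to row $x_{j+1}$, so $\rho^0_p(\bx')=\rho^0_p(\bx)+N_p-N_{p+1}$. Hence the pairs $(\bx',\mm-\NN)$ and $(\bx,\mm)$ give the same row charges in \eqref{E:rows}. By Lemma \ref{L:exist}, there is an abacus with multicharge $\br$, column charges $\bx'$ and moving vector $\mm-\NN$. Since $x'_{j+1}>x'_j$, one of its beads can be moved a step from column $j+1$ to column $j$. By the first paragraph, the result has column charges $\bx$ and moving vector $\mm$. So it lies in $B$, and it has an addable node of residue $j$.
\end{proof}

For the rest of the paper, $B$ is a core block with column charges $\bx$ and moving vector $\mm$. Call $p\in\ZZ$ a \emph{wall} if $m_p=0$. Walls exist by Theorem \ref{T:core}, and they repeat with period $\ell$. Divide $\ZZ$ into \emph{classes}: each wall is a class by itself, and each maximal interval without walls is a class.

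\begin{cor} \label{C:step}
If $x_j\ne x_{j+1}$, then $B\to\cs_jB$ is a Scopes step if and only if $x_j$ and $x_{j+1}$ lie in different classes. A Scopes step with $x_j=x_{j+1}$ fixes every $\ell$-partition in $B$.
\end{cor}

\begin{proof}
For the first statement we may assume that $x_j<x_{j+1}$, by exchanging $B$ and $\cs_jB$. Removable nodes of residue $j$ then occur, so we have a Scopes step if and only if $\NN\not\le\mm$. This certainly holds if $[x_j,x_{j+1}]$ contains a wall. If it contains none, then it has fewer than $\ell$ elements, so each $N_p$ is at most $1$ and $\NN\le\mm$. The second statement holds because nested $\beta$-sets of equal charge are equal.
\end{proof}

Shifting an abacus down by one row replaces $\br$ by $(r_2,\dotsc,r_\ell,r_1+e)\in\AAbar$ and rotates $\mm$. As in \cite{LQT}, we may therefore choose $w$ in Subsection \ref{SS:AK} so that $m_0=0$, and we do so from now on. Then $[0,\ell-1]$ is a union of classes.

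For $j\in[1,e]$, write $x_j=y_j\ell+z_j$ with $z_j\in[0,\ell-1]$, and put $\bz=(z_1,\dotsc,z_e)$. Call a column \emph{reduced} if its charge lies in $[0,\ell-1]$. By \eqref{E:period}, there is one reduced column for each $j\in[1,e]$. It has position $j+ey_j$ and charge $z_j$, and its partition is the $j$-th component of $\bl^*$.

\begin{Def}
List the reduced columns so that the classes of their charges decrease, keeping their left-to-right order within each class. Let $\theta_B(1),\dotsc,\theta_B(e)$ be the corresponding indices $j\in[1,e]$. The \emph{Scopes vector} $\Sc(B)=\bz^{\theta_B}$ is the resulting list of charges.
\end{Def}

This agrees with \cite[Definition 4.14]{LQT}, where $\theta_B$ is written $\sigma_B\tau_B$. Indeed, $\sigma_B$ sorts the indices by $y_j$ and then by $j$, that is, by the position $j+ey_j$; and $\tau_B$ then sorts by decreasing class, leaving ties in order.

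\begin{thm} \label{T:Scopes}
Let $B$ and $B'$ be core blocks with the same moving vector. They are Scopes equivalent if and only if $\Sc(B)=\Sc(B')$. In that case, every chain of Scopes steps from $B$ to $B'$ takes $S^{\bl}$ to $S^{\bmu}$, where $\bmu$ is the unique $\ell$-partition in $B'$ with $(\bmu^*)^{\theta_{B'}}=(\bl^*)^{\theta_B}$.
\end{thm}

\begin{proof}
By Corollary \ref{C:step}, a Scopes step does not change the left-to-right list of the columns whose charges lie in a given class. So it preserves the sorted list of reduced columns, and with it both $\Sc(B)$ and $(\bl^*)^{\theta_B}$. Since $B'$ and $\bmu^*$ determine $\bmu$, it only remains to prove that equal Scopes vectors give equivalent blocks.

Suppose that $\Sc(B)=\Sc(B')$, and let $\bx'$ be the column charges of $B'$. Match the reduced columns of $B$ and $B'$ in their sorted orders, and extend periodically. This gives a permutation $\pi$ of $\ZZ$ with
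$$\pi(j+e)=\pi(j)+e\quad\text{and}\quad x'_{\pi(j)}=x_j\qquad(j\in\ZZ),$$
which is increasing on $\{j\mid x_j\in K\}$ for each class $K$. We use induction on the number of inversions of $\pi$, counted up to translation by $e$. This number is finite because $\pi(j)-j$ is bounded.

If $\pi(j)>\pi(j+1)$ for some $j$, then $x_j$ and $x_{j+1}$ lie in different classes. So $B\to\cs_jB$ is a Scopes step. The permutation $\pi\cs_j$ plays the same role for $\cs_jB$ and $B'$, and has one inversion fewer.

Otherwise $\pi(j)=j+k$ for some $k$ and all $j$, whence $\sum_{j=1}^ex_j=\sum_{j=1}^ex'_j-k\ell$. These two sums are equal by \eqref{E:cols}, so $k=0$. Thus $\bx=\bx'$, and $B=B'$ by Lemma \ref{L:block}.
\end{proof}

\section{Simple modules and decomposition numbers} \label{S:simple}

We follow \cite{LQT} in passing to a convenient block in the Scopes class of $B$. One residue is missing from this block, which lets us work with $\mathfrak{sl}_e$ and dispense with good nodes and FLOTW multipartitions.

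Put $Y=y_1+\dotsb+y_e$ and $\bu=(r_1-Y,\dotsc,r_\ell-Y)$. Let $\pi$ be the permutation of $\ZZ$ with $\pi(j+e)=\pi(j)+e$ that takes the positions of the reduced columns, in sorted order, to $Y+1,\dotsc,Y+e$. The two lists of positions have the same sum, so $\pi$ is a product of the $\cs_j$ \cite[Section 8.3]{BB}. Permuting columns by $\pi$ therefore gives a bijection $\Omega$ from the $\ell$-partitions in $B$ to those in a block $B_0$, whose columns $Y+1,\dotsc,Y+e$ have charges $\Sc(B)$. By Theorem \ref{T:Scopes}, $B_0$ is Scopes equivalent to $B$, and $\Omega$ is the resulting correspondence. These are the initial block and the map $\Omega$ of \cite[Theorem 5.12]{LQT}.

Call $\bl$ \emph{boxed} if $\ZZ_{<Y}\subseteq\beta_{r_i}(\lambda^{(i)})\subseteq\ZZ_{<Y+e}$ for all $i$. By Lemma \ref{L:beta}(2), a boxed $\ell$-partition has no node of residue $Y$.

\begin{lem} \label{L:boxed}
Every $\ell$-partition in $B_0$ is boxed. Consequently $0\le u_1\le\dotsb\le u_\ell\le e$, and $\EP$ is boxed.
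\end{lem}

\begin{proof}
Since $0$ and $\ell$ are walls, Lemma \ref{L:beta}(2) shows that each column is comparable under inclusion with $\ZZ_{<0}$ and with $\ZZ_{<\ell}$. The columns $j\le Y$ have charge at least $\ell$, so they contain $\ZZ_{<\ell}$. The columns $j>Y+e$ have negative charge, so they are contained in $\ZZ_{<0}$. Now read off rows $0,\dotsc,\ell-1$.
\end{proof}

Let $\Lambda=\sum_i\Lambda_{r_i}$, and let $V(\Lambda)$ be the irreducible $\widehat{\mathfrak{sl}}_e$-module of highest weight $\Lambda$. A block with $c_j$ nodes of residue $j$ has $\dim V(\Lambda)_{\Lambda-\sum c_j\alpha_j}$ simple modules (see \cite{Ari,AM}, and \cite[Chapter 9]{Kle} for $q=1$).

\begin{thm} \label{T:Kostka}
The number of simple modules in $B$ is the Kostka number $K_{\eta'\bz}$, that is, the number of semistandard tableaux of shape $\eta'$ and type $\bz$, where $\eta'$ is the partition conjugate to $\eta=(u_\ell,\dotsc,u_1)$.
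\end{thm}

\begin{proof}
We may count in the Morita equivalent block $B_0$, for which $c_Y=0$. Its weight space is spanned by monomials in $f_{Y+1},\dotsc,f_{Y+e-1}$ applied to the highest weight vector. So it is a weight space of the irreducible module that this vector generates under the corresponding subalgebra $\mathfrak{sl}_e$. For $a\in[1,e-1]$ we have $\langle\Lambda,\alpha^\vee_{Y+a}\rangle=|\{i\mid u_i=a\}|=\eta'_a-\eta'_{a+1}$, so this is the $\mathfrak{gl}_e$-module of highest weight $\eta'$.

For $a\in[1,e]$, column $Y+a$ of $(\EP;\br)$ is $\ZZ_{<0}\cup\{\ell-i\mid u_i\ge a\}$, so $x^0_{Y+a}=\eta'_a$. By \eqref{E:cols}, our weight $(\eta'_a+c_{Y+a-1}-c_{Y+a})_{a\in[1,e]}$ is $\Sc(B)$. This is a rearrangement of $\bz$, so its multiplicity is $K_{\eta'\bz}$.
\end{proof}

The Fock space for $\br$ is the $\mathbb{C}(v)$-vector space whose basis is the set of $\ell$-partitions. The element $f_j\bl$ is the sum of the $\ell$-partitions obtained by adding a node of residue $j$, each with coefficient $v^{a-b}$, where $a$ and $b$ count the addable and the removable nodes of $\bl$ of residue $j$ above the new node. Here \emph{above} means in an earlier component, or in the same component with larger content. We use the following standard facts (see \cite[Section 3]{BK}; our conventions are those of \cite{LQT}).
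\begin{itemize}
\item There is a bar involution, semilinear for $v\mapsto v^{-1}$, that fixes $\EP$ and commutes with each $f_j$.
\item For each $\bmu$ there is a unique bar-invariant vector $G(\bmu)=\sum_{\bl}d_{\bl\bmu}(v)\bl$ with $d_{\bmu\bmu}(v)=1$ and all other coefficients in $v\ZZ[v]$. It is supported on the block of $\bmu$.
\item The span $V$ of all $f_{j_1}\dotsm f_{j_k}\EP$ has as a basis the $G(\bmu)$ with $\bmu$ Kleshchev. These $\bmu$ label the simple modules, and in level one they are the $e$-regular partitions.
\end{itemize}
Let $\Phi(\bl)$ be the partition with $\beta$-set $\UU(\bl;\bu)$, viewed in the level one Fock space of charge $u_1+\dotsb+u_\ell$. We extend $\Phi$ and $\Omega$ linearly.

\begin{thm} \label{T:decomp}
Suppose that $w$ can be chosen in $\ZZ^\ell$, so that our normalisation leaves the Fock space unchanged. If $\bmu$ is Kleshchev and lies in $B$, then $\Phi\Omega(\bmu)$ is $e$-regular and
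$$\Phi\Omega(G(\bmu))=G(\Phi\Omega(\bmu)).$$
In particular, $d_{\bl\bmu}(v)=d_{\Phi\Omega(\bl),\Phi\Omega(\bmu)}(v)$ for all $\bl$ in $B$, and no other partition occurs in $G(\Phi\Omega(\bmu))$.
\end{thm}

\begin{proof}
Consider a Scopes step, directed so that its source has no removable nodes of residue $j$. All the $\ell$-partitions there have the same number $k$ of addable nodes of residue $j$, and $f_j^k\bl=[k]!\,\cs_j\bl$, where $[k]!$ is the bar-invariant quantum factorial. Hence $\cs_jG(\bmu)=G(\cs_j\bmu)$. As $f_jV\subseteq V$, the step takes Kleshchev $\ell$-partitions to Kleshchev $\ell$-partitions, and it does so bijectively because the two blocks have equally many simple modules. We may thus assume that $B=B_0$.

If $\bl$ is boxed, then $\beta_{u_i}(\lambda^{(i)})=\ZZ_{<0}\cup L_i$ with $L_i\subseteq[0,e-1]$, and
$$\UU(\bl;\bu)=\ZZ_{<0}\cup\bigcup_{i=1}^\ell\bigl(L_i+(\ell-i)e\bigr).$$
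Let $a\in[1,e-1]$. The addable and removable nodes of $\bl$ of residue $Y+a$, and those of $\Phi(\bl)$ of residue $a$, both correspond to the $i$ for which $L_i$ contains exactly one of $a-1$ and $a$. In both cases a smaller $i$ lies above a larger one. So the span of the boxed $\ell$-partitions is stable under $f_{Y+a}$, and $\Phi f_{Y+a}=f_a\Phi$ on it. For $\bl=\EP$ we have $L_1\subseteq\dotsb\subseteq L_\ell$, so $\Phi(\EP)$ is an $e$-core. Being $e$-regular and alone in its block, it is bar-invariant and lies in the level one space $V$.

Since $c_Y=0$, we can write $G(\bmu)=F\EP$, where $F$ is a $\mathbb{C}(v)$-combination of monomials in $f_{Y+1},\dotsc,f_{Y+e-1}$. Bar-invariance gives $F\EP=\overline{F}\EP$, where the bar acts on the coefficients of $F$. Replacing each $f_{Y+a}$ in $F$ by $f_a$ to get $F'$, we obtain
$$\Phi(G(\bmu))=F'\Phi(\EP)=\overline{F'}\Phi(\EP).$$
So $\Phi(G(\bmu))$ is bar-invariant and lies in $V$. As $\Phi$ is injective on $\ell$-partitions, its coefficients identify it as $G(\Phi(\bmu))$. Since it lies in $V$, the partition $\Phi(\bmu)$ is $e$-regular.
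\end{proof}

\end{document}
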